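\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hofib}{hofib}
\begin{document}

\title[Regular homotopy classes and their homology]{Regular homotopy classes of singular maps into $(2n-1)$-manifolds and their homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
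\subjclass[2020]{57R45; 57R42; 55R80}
\keywords{Whitney umbrella, regular homotopy, h-principle, homological stability}

\begin{abstract}
Let $M^n$ be a closed connected manifold, $n\ge2$, and let $N^{2n-1}$ be any manifold. We show that two locally generic maps $M\to N$ with at least one cross-cap are regularly homotopic exactly when they are homotopic and have equally many cross-caps. Juh\'asz proved this for $N=\R^{2n-1}$ and $n\ne3$, and expected a further integer invariant for $n=3$. No such invariant exists. We also show that a regular homotopy class of maps with $k$ cross-caps has the integral homology of a space of sections of a jet bundle, in a range of degrees that grows linearly with $k$.
\end{abstract}

\maketitle

\section{Introduction}

The regular homotopy classification of maps $M^n\to\R^{2n-1}$ with cross-caps was begun by Juh\'asz, who treated surfaces in \cite{J1} and the case $n>3$ in \cite{J2}. He found that the number of cross-caps, if positive, is a complete invariant. Of the two obstructions that distinguish immersions (see \cite{Li}, and \cite{J3} for $n=3$), he removed the first by moving a cross-cap around a loop. He removed the second by a Whitney trick on double curves together with a theorem of Ekholm on immersed spheres. This last step needs $n>3$, and the introduction of \cite{J2} predicts an additional $\Z$-valued invariant for $n=3$.

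Here we obtain the classification for every $n\ge2$ and every target manifold (Theorem \ref{thm:class}). In particular the predicted invariant does not exist. For the first obstruction we keep Juh\'asz's idea. The second one turns out to be a local matter: it is absorbed by a loop of cross-cap germs at a single point, and double curves play no role.

We then go beyond path-components and describe the homology of each regular homotopy class in a stable range (Theorem \ref{thm:hom}). The model for this result is the theorem of McDuff \cite{McDuff} and Segal \cite{Segal} on configuration spaces. The closest later results that we know are the following. Palmer and Tillmann \cite{PT} proved homological stability for configurations with a section of a bundle on their complement, a generalization of the configuration-mapping spaces of \cite{EVW}. Their manifolds have non-empty boundary and all points carry the same charge, whereas our manifolds are closed and cross-caps can have two signs. Kupers \cite{Kupers} proved a homological h-principle on closed manifolds under the hypothesis that solutions on a cylinder are invertible up to homotopy under concatenation. This hypothesis fails here, since cross-caps cannot cancel.

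\subsection{Preliminary definitions}

Throughout, $n\ge2$ and $N$ is a $(2n-1)$-manifold. Manifolds are smooth, not necessarily orientable, and without boundary unless we say otherwise. We write $I=[0,1]$. Homology has integer coefficients unless others are shown.

\begin{defn}
A smooth map $f$ of an $n$-manifold $M$ into $N$ is \emph{locally generic} if each of its singular points is a cross-cap (Whitney umbrella), that is, has the local form
\[(x_1,\dots,x_n)\mapsto(x_1^2,x_2,\dots,x_n,x_1x_2,\dots,x_1x_n).\]
We write $S(f)$ for the singular set and call $f$ \emph{singular} if $S(f)\ne\emptyset$. A \emph{regular homotopy} is a path in the space $L(M,N)$ of locally generic maps, which has the weak $C^\infty$ topology. It is \emph{singularity fixing} if the singular set does not move. We write $f\sim g$ if $f$ and $g$ are regularly homotopic.
\end{defn}

\begin{defn}
Let $\mathcal R\subset J^2(M,N)$ be the set of $2$-jets of locally generic germs. It is an open subbundle, by Lemma \ref{lem:whitney} below. A \emph{formal map} is a continuous section of $\mathcal R\to M$. The space of formal maps is denoted by $\Gamma(M,N)$, and $j^2\colon L(M,N)\to\Gamma(M,N)$ is the jet map.
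\end{defn}

\subsection{The classification theorem}

\begin{thm}\label{thm:class}
Let $M$ be a closed connected $n$-manifold, $n\ge2$.

(a) For singular maps $f,g\in L(M,N)$,
\[f\sim g\iff f\text{ is homotopic to }g\text{ and }\abs{S(f)}=\abs{S(g)}.\]
In this case every homotopy from $f$ to $g$ can be deformed, with its ends fixed, into a regular homotopy.

(b) A map $h\colon M\to N$ is homotopic to a locally generic map with exactly $k\ge0$ singular points if and only if $k\equiv\langle w_n(h^*TN-TM),[M]\rangle \pmod 2$.
\end{thm}

\subsection{The homology theorem}

\begin{thm}\label{thm:hom}
Let $M$ be a closed connected $n$-manifold, $n\ge2$, and let $f\in L(M,N)$ have $k>0$ singular points. Let $L_f\subset L(M,N)$ and $\Gamma_f\subset\Gamma(M,N)$ be the path-components of $f$ and $j^2f$. Put
\[\mu=\begin{cases}k/2&\text{if $n$ is odd and $f^*TN$ is orientable,}\\ k&\text{otherwise.}\end{cases}\]
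Then $j^2_*\colon H_i(L_f)\to H_i(\Gamma_f)$ is onto for $2i\le\mu$ and is an isomorphism for $2i+2\le\mu$.
\end{thm}

In \S\ref{sec:appl} we work out an example, which also shows that homology cannot be replaced by homotopy in this statement.

\section{Known results used in the proofs}

\subsection{The theorems of Smale, Hirsch and Gromov}

A \emph{family} is always continuous and parametrized by a compact polyhedron. We use the immersion theorem \cite{Smale,Hirsch} in its relative parametric form; see \cite{EM,Gromov}.

\begin{thm}\label{thm:hirsch}
Let $Q$ be an $n$-manifold and $C\subset Q$ a closed set.

(a) Let $\sigma_u\colon TQ\to TN$, $u\in P$, be a family of bundle monomorphisms. Suppose that it is the differential of a family of immersions near $C$, and on all of $Q$ for $u$ in a subpolyhedron $P_0$. Then it is homotopic through monomorphisms to the differential of a family of immersions, by a homotopy that is stationary near $C$ and over $P_0$.

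(b) Given a family of immersions $Q\to N$, every regular homotopy of its restriction to a neighborhood of $C$ extends to $Q$ after the neighborhood is shrunk.
\end{thm}

The next statement is Gromov's theorem on open invariant relations \cite{Gromov}, \cite[\S7.2]{EM}, applied to $\mathcal R$.

\begin{thm}\label{thm:gromov}
Let $C\subset Q$ be a closed subset that is empty or a codimension $0$ submanifold with compact boundary. Suppose that no component of $Q\sm C$ has compact closure, and let $f$ be locally generic near $C$. Then $j^2$ is a weak equivalence from the space of locally generic maps $Q\to N$ equal to $f$ near $C$ to the space of formal maps equal to $j^2f$ near $C$.
\end{thm}

\subsection{Whitney umbrellas and their signs}

In $\Hom(\R^n,\R^{2n-1})$ let $V$ be the set of injective maps and $\Sigma$ the set of maps of rank $n-1$. The space $V$ is homotopy equivalent to the Stiefel manifold $V_{2n-1,n}$, so it is $(n-2)$-connected. The set $\Sigma$ is a connected submanifold of codimension $n$ whose normal bundle $\nu$ has fibers $\nu_\xi=\Hom(\ker\xi,\coker\xi)$. Maps of smaller rank have codimension $2n+2$. Hence $V\cup\Sigma$ is $2n$-connected, and the Thom isomorphism gives
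\begin{equation}\label{eq:thom}
H_j(\Sigma;\mathrm{or}_\nu)\cong H_{n-1+j}(V),\qquad j=0,1.
\end{equation}
Here $\mathrm{or}$ denotes the orientation system, and a cycle goes to the normal sphere bundle over it. There is a natural isomorphism
\begin{equation}\label{eq:det}
\det\nu_\xi\cong(\ker\xi)^{\otimes(1-n)}\otimes\det(\R^n)^*\otimes\det\R^{2n-1},
\end{equation}
and the kernel line bundle on $\Sigma$ is non-trivial. So $\nu$ is orientable exactly when $n$ is odd. The group $\pi_{n-1}(V)$ is generated by a normal sphere, and is $\Z$ for $n$ odd and $\Z_2$ for $n$ even.

\begin{lem}[Whitney \cite{W1}]\label{lem:whitney}
A singular point $p$ of $f$ is a cross-cap if and only if, in local coordinates, $\xi=df_p\in\Sigma$ and $x\mapsto df_x$ is transverse to $\Sigma$ at $p$. Transversality means that
\[\lambda\colon\R^n\to\nu_\xi,\qquad\lambda(v)(w)=d^2f_p(v,w)\bmod\operatorname{im}\xi,\]
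is an isomorphism. Any map can be approximated by locally generic ones, with no change near a closed set near which it is already locally generic.
\end{lem}

\begin{defn}
For a map $h\colon Q\to N$ let $\A_h$ be the local system $h^*\mathrm{or}_{TN}$ if $n$ is odd, and the constant system $\Z_2$ if $n$ is even.

Let $W$ be an $n$-manifold, possibly with boundary, and let $Q$ be $W$ or $W\times I$. A homomorphism $\sigma\colon TW\to h^*TN$ over $Q$ is \emph{generic} if it has rank at least $n-1$ everywhere and both $\sigma$ and $\sigma|\partial Q$ are transverse to the rank $n-1$ locus. By \eqref{eq:det} its singular set $S(\sigma)$ is a chain with coefficients in $\A_h$. In particular, each cross-cap $p$ of a map $f$ carries a generator $\eps_p$ of the stalk of $\A_f$, called its \emph{sign} (compare \cite{W2}).
\end{defn}

We use the usual description of the first obstruction by the singular set \cite{Thom,Koschorke}.

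\begin{lem}\label{lem:obs}
Let $Q$ be compact, and let $\partial Q=Q_0\cup Q_1$ be a splitting along a closed hypersurface of $\partial Q$. Let $\sigma$ be generic, and injective over $Q_0$. The obstructions to extending $\sigma|Q_0$ to a monomorphism over $Q$ lie in the twisted groups $H^j(Q,Q_0;\pi_{j-1}V)$, $j\ge n$. The first is Poincar\'e dual to $[S(\sigma)]\in H_{\dim Q-n}(Q,Q_1;\A_h)$. If $Q$ is closed, it reduces mod $2$ to $w_n(h^*TN-TW)$.
\end{lem}

\subsection{Homology and fibrations}

By a fibration we mean a Serre fibration, or a Kan fibration when we pass to singular complexes. For a map $X'\to X$ we write $H_*(X,X')$ for the homology of its algebraic mapping cone. The relative Serre spectral sequence gives the following.

\begin{lem}\label{lem:serre}
Let $X'\to X$ be a map of fibrations over a weak equivalence of bases. Suppose that $H_q(F,F')=0$ for $q<d$, for every induced map of fibers $F'\to F$. Then $H_q(X,X')=0$ for $q<d$, also with coefficients twisted by a sign representation on the base. Moreover, $H_d(X,X')$ is generated by the images of the groups $H_d(F,F')$.
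\end{lem}

\begin{thm}\label{thm:ms}
Let $\rho\colon E\to B$ be a map and $\{B_t\}$ an open cover of $B$. For a finite non-empty set $T$ of indices let $\rho_T$ be the restriction of $\rho$ over $B_T=\bigcap_{t\in T}B_t$. Suppose that the map of homotopy fibers $\hofib_h\rho_{T'}\to\hofib_h\rho_T$ is a homology isomorphism whenever $T\subset T'$ and $h\in B_{T'}$. Then so is $\hofib_h\rho_{\{t\}}\to\hofib_h\rho$ for every $h\in B_t$.
\end{thm}

This is the criterion of McDuff and Segal \cite[Proposition 4]{MS}, in the form given in \cite[\S6]{ERW}. It is applied to the \v Cech nerves of the covers of $E$ and $B$, whose realizations are weakly equivalent to $E$ and $B$ by \cite{DI}.

\section{Proof of Theorem \ref{thm:class}}

\subsection{Outline}

We try to cover a given homotopy by bundle monomorphisms outside small discs around the cross-caps, imposing no condition on the boundaries of the discs. Only one obstruction then appears. It vanishes if the cross-caps travel along suitable paths. The price is an uncontrolled homotopy on the boundary of each disc, and Lemma \ref{lem:key} shows that any such homotopy can be filled in by cross-caps.

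\subsection{Setup}

For use in Section \ref{sec:hom} we work on a connected $n$-manifold $U$ that need not be compact. In this section all homotopies of maps $U\to N$, and all deformations of such homotopies, are stationary outside a compact set. All locally generic maps have finite singular sets.

The \emph{type} of a singular point $p$ of $f$ is the generator $[\eps_p]$ of $H_0(U;\A_f)$. If $n$ is odd and $f^*TN$ is orientable, this group is $\Z$ and there are two types. Otherwise it is $\Z_2$ and there is one type. Two points have the same type exactly when some path transports one sign to the other. Removing a finite set from $U$ does not change the group. Put
\[e(f)=\sum_{p\in S(f)}[\eps_p]\in H_0(U;\A_f).\]

Let $H$ be a smooth homotopy between locally generic maps $f$ and $g$. A small perturbation with compact support in $U\times(0,1)$ turns the differentials $dH_t$ into a generic homomorphism over $U\times I$. Its singular set $Z(H)$ is a compact $1$-chain with coefficients in $\A_H$, and
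\begin{equation}\label{eq:bdry}
\partial Z(H)=\sum_{q\in S(g)}\eps_q\,(q,1)-\sum_{p\in S(f)}\eps_p\,(p,0).
\end{equation}
Thus $e(f)=e(g)$ when the two groups are identified by means of $H$. So $e(h)$ is defined, by approximation, for every map $h$ that is an immersion outside a compact set.

\begin{lem}\label{lem:loop}
Let $\A$ be a local system with stalk $\Z$ or $\Z_2$ on a connected manifold $Q$, and let $\eps$ generate the stalk at $x$. Every class in $H_1(Q;\A)$ is represented by $\eps\gamma$ for some loop $\gamma$ at $x$ with trivial monodromy.
\end{lem}

\begin{proof}
For constant $\A$ this is the Hurewicz theorem. Otherwise let $\pi\colon\tilde Q\to Q$ be the connected double cover that trivializes $\A$. The sequence $0\to\Z\to\pi_*\Z\to\A\to0$ gives an exact sequence
\[H_1(\tilde Q)\to H_1(Q;\A)\to H_0(Q)\xrightarrow{\,2\,}H_0(\tilde Q).\]
The first map is therefore onto, and we apply the Hurewicz theorem to $\tilde Q$.
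\end{proof}

\subsection{Loops of Whitney umbrellas}

\begin{note}
Let $\mathcal C$ be the space of locally generic maps $c\colon D^n\to\R^{2n-1}$ with $S(c)=\{0\}$. Define $\delta\colon\mathcal C\to\Map(S^{n-1},V)$ by $\delta(c)(x)=dc_x$.
\end{note}

\begin{lem}\label{lem:key}
Let $c_0,c_1\in\mathcal C$. Every path from $\delta(c_0)$ to $\delta(c_1)$ is homotopic, with ends fixed, to the image of a path in $\mathcal C$ from $c_0$ to $c_1$.
\end{lem}

\begin{proof}
We must show that $\delta$ is injective on $\pi_0$ and surjective on $\pi_1$ at every base point.

Let $F$ be the frame bundle of $\nu$. Lemma \ref{lem:whitney} gives a map $\theta\colon\mathcal C\to F$, $c\mapsto(\xi,\lambda)$. Since $\ker\xi$ is a line, every linear map $\R^n\to\nu_\xi$ comes from a symmetric bilinear map $\R^n\times\R^n\to\R^{2n-1}$. Splitting this surjection of vector bundles over $\Sigma$, we realize any family in $F$ by a family of quadratic maps. These are singular only at $0$ in a disc of some radius $r>0$. The same holds for the linear interpolation between two families of maps with equal $(\xi,\lambda)$. Substituting $rx$ for $x$ takes us back to the unit disc and only rescales $\xi$ and $\lambda$. Hence $\theta$ is a weak equivalence.

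Let $\omega(\xi,\lambda)\colon S^{n-1}\to V$ be the normal sphere of $\Sigma$ at $\xi$, parametrized by $\lambda$. The same rescaling shows that $\delta$ is homotopic to $\omega\circ\theta$ on any family. So we may replace $\delta$ by $\omega$.

For $n$ even $F$ is connected. For $n$ odd it has two components, which $\omega$ sends to the two generators of $\pi_{n-1}(V)=\Z$. Since $V$ is then simply connected, $\omega$ is injective on $\pi_0$.

Fix $w=\omega(\xi,\lambda)$ and let $\Pi=\pi_1(\Map(S^{n-1},V),w)$. Evaluation at a point gives an exact sequence
\[\pi_n(V)\to\Pi\to\pi_1(V).\]
If $n=2$ then $V\simeq SO(3)$, so $\Pi$ injects into $\pi_1(V)=\Z_2$. A full rotation of $\R^3$ gives a loop in $F$ that represents the non-zero element.

Now let $n\ge3$, so that $\pi_n(V)\to\Pi$ is onto. A loop at $w$ is a map $S^1\times S^{n-1}\to V$, and the image of the fundamental class defines a homomorphism $s\colon\Pi\to H_n(V)$. On $\pi_n(V)$ it is the Hurewicz map, up to sign. By Lemma \ref{lem:loop}, each class in $H_1(\Sigma;\mathrm{or}_\nu)$ is represented by a loop at $\xi$ along which $\nu$ is orientable. Such a loop lifts to a loop in $F$ at $(\xi,\lambda)$. So $s\circ\omega_*$ is onto by \eqref{eq:thom}, and it remains to realize $\ker s$.

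The map $w$ is $(n-1)$-connected, so $\pi_n(V,S^{n-1})\cong H_n(V,S^{n-1})$. Hence an element of $\pi_n(V)$ with zero Hurewicz image lies in $w_*\pi_n(S^{n-1})$. The $J$-homomorphism $\pi_1(SO(n-1))\to\pi_n(S^{n-1})$ is onto for every $n\ge3$; for $n=3$ it sends a generator to the Hopf map. Thus each element of $\ker s$ has the form $t\mapsto w\circ R_t$, where $R_t$ is a loop in $SO(n-1)\subset SO(n)$. This is the image of the loop $(\xi,\lambda\circ R_t)$.
\end{proof}

\begin{rem}
For $n=3$ the second obstruction comes from $\pi_3(V)\cong\Z$, and $H_3(V)\cong H_1(\Sigma)\cong\Z_2$. The proof shows that the even classes are absorbed by rotating the source of a cross-cap. An odd class is absorbed by a loop of cross-caps that reverses the kernel line.
\end{rem}

\subsection{Singularity fixing homotopies}

\begin{prop}\label{prop:fix}
Let $f,g\in L(U,N)$ have the same singular set $S\ne\emptyset$. Let $H$ be a homotopy from $f$ to $g$ with $[Z(H)]=0$ in $H_1(U\times I,S\times I;\A_H)$. Then $H$ can be deformed, with ends fixed, into a singularity fixing regular homotopy.
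\end{prop}

\begin{proof}
Choose a compact connected domain $W\subset U$ whose interior contains $S$ and the support of $H$, so large that $Z(H)$ lies over $\inte W$ and its class vanishes there. For $p\in S$ choose a smooth family of charts $\psi_{p,t}\colon\R^{2n-1}\to N$ centered at $H_t(p)$. Choose disjoint discs $D_p\subset\inte W$ centered at the points of $S$, so small that $H_t(D_p)$ lies in the image of $\psi_{p,t}$ for all $t$. Put
\[Q=\Bigl(W\sm\bigcup_p\inte D_p\Bigr)\times I,\qquad Q_1=\bigcup_p\partial D_p\times I,\]
and let $Q_0$ be the closure of $\partial Q\sm Q_1$.

Over $Q_0$ the homomorphism $dH_t$ is injective. By Lemma \ref{lem:obs} and excision, the first obstruction to extending it injectively is dual to $[Z(H)]=0$. The only other obstruction lies in $H^{n+1}(Q,Q_0;\pi_nV)$. This group is dual to a twisted $H_0(Q,Q_1)$, which vanishes because $Q$ is connected and $Q_1\ne\emptyset$. We obtain monomorphisms $\sigma_t$ over $Q$ that cover $H_t$.

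In the charts, $\sigma_t|\partial D_p$ is a path from $\delta(\psi_{p,0}^{-1}f|D_p)$ to $\delta(\psi_{p,1}^{-1}g|D_p)$. By Lemma \ref{lem:key} it is homotopic to $\delta(c_{p,t})$, where $c_{p,t}$ is a path in $\mathcal C$ between these two cross-caps. Deform $H_t|D_p$ to $\psi_{p,t}c_{p,t}$, linearly in the chart. Over $\partial D_p$ cover this deformation by the homotopy of paths just found. Then extend it to a deformation of monomorphisms over $Q$ that is fixed on $Q_0$.

We now have a path of monomorphisms from $df$ to $dg$ over $U\sm S$. It consists of differentials on the punctured discs and outside $W$. Apply Theorem \ref{thm:hirsch}(a) to $U\sm S$, relative to smaller punctured discs, to the complement of a relatively compact neighborhood of $W$, and to $t=0,1$.
\end{proof}

\subsection{Moving the Whitney umbrellas}

\begin{prop}\label{prop:class}
Let $f,g\in L(U,N)$ satisfy $\abs{S(f)}=\abs{S(g)}>0$. Every homotopy $H$ from $f$ to $g$ can be deformed, with ends fixed, into a regular homotopy. The latter can be chosen to induce any given type-preserving bijection $S(f)\to S(g)$.
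\end{prop}

\begin{proof}
Since $e(f)=e(g)$ and the total numbers agree, $f$ and $g$ have equally many points of each type. Let $p\mapsto p'$ be a type-preserving bijection. Choose paths $\beta_p$ in $U\times I$ from $(p,0)$ to $(p',1)$ that transport $\eps_p$ to $\eps_{p'}$. By \eqref{eq:bdry}, the chain $Z(H)-\sum\eps_p\beta_p$ is a cycle. By Lemma \ref{lem:loop} we can make it null-homologous by adding a loop to one of the paths.

Each $\beta_p$ is homotopic, with ends fixed, to the graph of a smooth path in $U$. Since $n\ge2$, general position makes these graphs disjoint. They are then the tracks of the points of $S(f)$ under a compactly supported diffeotopy $\phi_t$ with $\phi_0=\mathrm{id}$. The homotopy $H_t\circ\phi_t$ from $f$ to $g\circ\phi_1$ satisfies the hypothesis of Proposition \ref{prop:fix}, so it deforms into a regular homotopy $K_t$. Hence $H$ deforms into the regular homotopy $K_t\circ\phi_t^{-1}$.
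\end{proof}

\begin{prop}\label{prop:exist}
Let $h\colon U\to N$ be an immersion outside a compact set. Let $S\subset U$ be a finite set, with generators $\eps_p$ of the stalks of $\A_h$ such that $\sum[\eps_p]=e(h)$. Then $h$ is homotopic to a locally generic map with singular set $S$ and these signs.
\end{prop}

\begin{proof}
Deform $h$ near $S$ so that it has cross-caps with the given signs there. The restriction to $U\sm S$ is then an immersion outside a compact set, and its class $e$ is $e(h)-\sum[\eps_p]=0$. By Lemma \ref{lem:obs}, applied to a large compact domain of $U\sm S$, this is the only obstruction to making its differential injective. Now apply Theorem \ref{thm:hirsch}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By transversality, $\abs{S(f)}$ is locally constant on $L(M,N)$. Together with Proposition \ref{prop:class} this proves (a).

The congruence in (b) is necessary by Lemma \ref{lem:obs}. If $H_0(M;\A_h)=\Z_2$, it is sufficient by Proposition \ref{prop:exist}. Suppose that the group is $\Z$, so $n$ is odd, and take $h$ locally generic. The homomorphisms $dh$ and $-dh$ are homotopic and have the same singular points. Their signs are opposite, because $\lambda$ changes to $-\lambda$ while \eqref{eq:det} changes by $(-1)^{n-1}=1$. So $e(h)=-e(h)=0$. The congruence then says that $k$ is even, and Proposition \ref{prop:exist} applies with $k/2$ points of each type.
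\end{proof}

\begin{rem}\label{rem:half}
The last argument shows that if $M$ is closed and there are two types, then half of the singular points have each type.
\end{rem}

\section{Proof of Theorem \ref{thm:hom}}\label{sec:hom}

\subsection{Outline}

We first show that, on a non-compact manifold, bringing in a cross-cap from infinity does not change homology in low degrees. The induction is modelled on Randal-Williams' argument for configuration spaces \cite{RW}. The exchange of two cross-caps that it requires is supplied by Proposition \ref{prop:fix}. Next we add infinitely many cross-caps and compute the homology by a homology fibration argument, in the manner of \cite{McDuff,Kupers}. Finally we pass to closed manifolds by the familiar device of removing points.

\subsection{Setup}

\begin{note}
For $f\in L(U,N)$ let $L(U,f)$ be the space of locally generic maps that equal $f$ outside some compact set. Let $\Gamma(U,f)$ be the space of formal maps that equal $j^2f$ outside some compact set. Both have the direct limit topology, so each family has a common compact support. For $U'\subset U$ open, extension by $f$ gives an inclusion $L(U',f)\to L(U,f)$, and similarly for $\Gamma$. Components always mean path-components.
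\end{note}

Let $C_k(U)$ be the space of $k$-element subsets of $U$. If $S(f)$ is finite, then
\begin{equation}\label{eq:conf}
S\colon L(U,f)\to\coprod_kC_k(U)
\end{equation}
is a fibration, because families of motions of finite sets extend to families of compactly supported diffeotopies. The same holds if we mark some of the singular points and record only those.

\begin{lem}\label{lem:lift}
Let $A\subset U$ be closed and let $g_u$ be a family in $L(U,N)$. Let $h_{u,t}$ be a regular homotopy of its restriction to an open set $O\supset A$. Suppose that it is stationary outside a compact subset of $U$ and that all its singular points lie in $A$. Then some compactly supported regular homotopy of $g_u$ agrees with $h_{u,t}$ near $A$.
\end{lem}

\begin{proof}
Choose closed neighborhoods $A_1\subset\inte A_2\subset A_2\subset O$ of $A$, and a compact set $K$ whose interior contains the support of the homotopy. On $O\sm A$ all the maps are immersions. Prescribe the homotopy to be $h_{u,t}$ near $A_1$, and stationary near the complements of $\inte A_2$ and $\inte K$. Theorem \ref{thm:hirsch}(b) extends it over $O\sm A$, and we let it be stationary outside $O$.
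\end{proof}

Let $G(A)$ be the simplicial set of germs along $A$ of families of locally generic maps that equal $f$ outside a compact set and have no singular point off $A$. Suppose that $S(f)$ is finite, and consider the subspace of $L(U,f)$ of maps with exactly $j$ singular points on $A$. The singular points of a family in this subspace form a finite covering of the parameter space. Those in $A$ form a closed subset with fibers of constant size, hence also an open subset. So the family restricts to a family in $G(A)$. By Lemma \ref{lem:lift}, \emph{this subspace fibers over $G(A)$, and the fiber through $g$ is $L(U\sm A,g)$.}

\begin{defn}
A \emph{collar} in $U$ is a properly embedded copy of $S^{n-1}\times[0,\infty)$. A \emph{ray} is a properly embedded copy of $[0,\infty)$, and its endpoint is its \emph{tip}.
\end{defn}

The complement of a ray is carried onto $U$ by an isotopy of embeddings supported in a tubular neighborhood of the ray.

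\begin{lem}\label{lem:collar}
Let $A\subset U$ be a collar. Then $\Gamma(U\sm A,f)\to\Gamma(U,f)$ is a weak equivalence. If $S(f)$ is finite and disjoint from $A$, then so is $L(U\sm A,f)\to L(U,f)$.
\end{lem}

\begin{proof}
The sections of a bundle over $A$ that agree with a given one outside a compact set form a weakly contractible space. This proves the first claim.

Since $C_k(U\sm A)\to C_k(U)$ is a homotopy equivalence, \eqref{eq:conf} lets us replace $L(U,f)$ by the subspace of maps with no singular point on $A$. This subspace fibers, with fiber $L(U\sm A,f)$, over the immersion germs in $G(A)$. That base is weakly contractible by Theorem \ref{thm:hirsch}(a) and the first sentence of the proof.
\end{proof}

We also need to count the singular points of a formal map $s\in\Gamma(U,f)$, where $U$ is connected and $S(f)$ is finite. The singular jets form a closed submanifold of $\mathcal R$ with normal bundle $\nu$. Each singular jet at $p$ determines an isomorphism $\lambda\colon T_pU\to\nu$, and hence a sign. Make $s$ smooth and transverse to this submanifold. At each singular point of $s$ the derivative of $s$ gives a second isomorphism $T_pU\to\nu$. Give the point index $+1$ or $-1$ according to whether the two isomorphisms induce the same orientation.

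Let $h$ be the map underlying $s$. For a generator $\tau$ of $H_0(U;\A_h)$, let $k_\tau(s)$ be the sum of the indices of the points of type $\tau$. These numbers are invariant under homotopies of $s$. Indeed, the singular set of a generic homotopy is a compact curve in $U\times I$ that carries a continuous sign, and it is oriented because its normal bundle is identified with $TU$. Thus
\[\mu(s)=\min_\tau k_\tau(s)\]
depends only on the component $Y$ of $s$, and we write it as $\mu(Y)$. If $s=j^2g$ then all indices are $+1$, so $k_\tau(s)$ is the number of cross-caps of $g$ of type $\tau$.

\subsection{Exchanging two Whitney umbrellas}

Let $U$ be connected and let $a$ be a ray with tip $p$. Fix a properly embedded tube $D^{n-1}\times[0,\infty)$ with core $a$. A ray $b$ is \emph{parallel to $a$ in direction $v\ne0$} if it is disjoint from $a$ and coincides with $\{v\}\times[0,\infty)$ outside a compact set. For large $T$ let $d_T$ be the arc that runs from the tip of $b$ along $b$ to $(v,T)$, straight across to $(0,T)$, and back along $a$ to $p$.

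Let $g$ be locally generic with $S(g)$ finite. We say that a parallel ray $b$ \emph{matches} $a$ for $g$ if the singular points of $g$ on $a\cup b$ are exactly the two tips, and $d_T$ transports one sign to the other. This does not depend on $T$.

\begin{lem}\label{lem:exch}
Suppose that $b$ matches $a$ for $g$. Let
\[y\colon(P,P_0)\to\bigl(L(U\sm b,g),\,L(U\sm(a\cup b),g)\bigr)\]
be a map of a compact polyhedral pair. Take $T$ large and let $B$ be a sufficiently thin open ball around $d_T$. Then there are a loop $\gamma_t$ in $L(B,g)$ based at $g$ and a homotopy $y_t\colon P\to L(U,g)$ such that
\begin{itemize}
\item $y_0=y$, and $y_1$ is a family in $L(U\sm a,g)$;
\item for $u\in P_0$ the map $y_t(u)$ equals $\gamma_t$ on $B$ and $y(u)$ outside $B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x$ be the tip of $b$. Let $b'$ be the ray that follows $d_T$ from $x$ to $(0,T)$ and then follows $a$ to infinity, with corners rounded. For large $T$, the ray $b'$ misses the support of $y$ and the arc $d_T$ misses the support of $y|P_0$. Take $B$ disjoint from the latter support and with $B\cap S(g)=\{p,x\}$.

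There is a diffeotopy $\phi_t$ with compact support in $B$ such that $\phi_1(a)=b'$ and $\phi_1$ exchanges $p$ and $x$. To obtain it, retract $a$ along itself to the part it shares with $b'$, and then extend it along $b'$. Afterwards move the image of $x$ to $p$ within the connected set $B\sm b'$.

The first half of the homotopy is $y(u)\circ\phi_t$. At its end all the maps agree with $g\circ\phi_1$ near $a$.

Consider the homotopy $g\circ\phi_{1-t}$ on $B$. Its singular set consists of two arcs that run between $p$ and $x$ in opposite directions. Their coefficients are equal because $b$ matches $a$. So its class in $H_1(B\times I,\{p,x\}\times I;\A)$ is zero. Proposition \ref{prop:fix} gives a singularity fixing regular homotopy $g_t$ from $g\circ\phi_1$ to $g$ with compact support in $B$.

For $u\in P_0$ continue the homotopy by using $g_t$ on $B$. This covers the path of germs of $g_t$ in $G(a)$. The maps with one singular point on $a$ fiber over $G(a)$, so the homotopy extends over $P$, covering the same path. At its end all the maps agree with $g$ near $a$. The loop $\gamma$ is $g\circ\phi_t$ followed by $g_t$.
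\end{proof}

\subsection{Adding a Whitney umbrella}

Let $U$ be connected and $S(f)$ finite. Let $\alpha$ be a locally generic germ along the ray $a$ that equals $f$ outside a compact set and is singular exactly at the tip $p$.

For $g\in L(U,f)$ transport the sign of $\alpha$ out along $a$, to a point beyond which $g=\alpha$. This gives a generator of $H_0(U;\A_g)$. Call the singular points of $g$ of that type \emph{positive}. Their number is constant on each component $X$ of $L(U,f)$, and we denote it by $m(X)$. Let $X_\alpha$ consist of the maps in $X$ with germ $\alpha$ along $a$. It is topologized as a union of components of $L(U\sm a,g)$, for any $g\in X_\alpha$.

\begin{prop}\label{prop:stab}
If $m(X)\ge2i+1$ then $H_i(X,X_\alpha)=0$.
\end{prop}

\begin{proof}
Write $m=m(X)$. We use induction on $i$, for all $U,f,a,\alpha$ at once.

For $i=0$ we must show that $X_\alpha\ne\emptyset$. Deform $g\in X$, with compact support, to a smooth map $h$ with germ $\alpha$ along $a$. Then $h|(U\sm a)$ is an immersion outside a compact subset of $U\sm a$. Its class $e$ is $e(g)$ minus the positive generator. As $g$ has a positive point, this is a sum of $\abs{S(g)}-1$ generators. By Proposition \ref{prop:exist} we may take $h$ locally generic with $\abs{S(h)}=\abs{S(g)}$. By Proposition \ref{prop:class}, $h\in X_\alpha$.

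Now let $i\ge1$, so that $m\ge3$.

\emph{Step 1: fixing a positive point.} For $r\ge1$ let $X^r$ be the space of pairs $(g,Q)$, where $g\in X$ and $Q$ is a set of $r$ positive points of $g$. Let $X^r_\alpha$ consist of the pairs with $g\in X_\alpha$ and $p\notin Q$. The oriented chain complex of the simplex spanned by the positive points is a resolution of $\Z$ by local systems on $X$. Over $X_\alpha$ the face opposite to $p$ gives a subresolution. We get a spectral sequence
\[E^1_{r-1,q}=H_q(X^r,X^r_\alpha;\Z^{\rm sgn})\Longrightarrow H_{q+r-1}(X,X_\alpha),\]
where $\Z^{\rm sgn}$ is given by the sign of the permutation of $Q$.

The spaces $X^r_\alpha$ and $X^r$ fiber over $C_r(U\sm a)\simeq C_r(U)$, and their fibers over $Q$ fiber in turn over $G(Q)$. The resulting pairs of fibers are disjoint unions of pairs $(Y,Y_\alpha)$, where $Y$ is a component of some $L(U\sm Q,g)$ and $m(Y)=m-r$. By induction, $H_q(Y,Y_\alpha)=0$ in the following two cases:
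\begin{itemize}
\item $r\ge2$ and $q\le i-r+1$, since then $2q+1\le m-2r+2\le m-r$;
\item $r=1$ and $q<i$.
\end{itemize}
By Lemma \ref{lem:serre}, $E^1_{r-1,i-r+1}=0$ for $r\ge2$. By the same lemma, $H_i(X,X_\alpha)$ is generated by the images of the groups $H_i(Y,Y_\alpha)$ with $Q=\{x\}$ a single positive point outside $a$.

\emph{Step 2: fixing a ray.} Given such a $Y$, take $g\in Y_\alpha$, which exists by the case $i=0$. Choose a ray $b$ with tip $x$ that matches $a$ for $g$, say in direction $v$. For $n$ even this needs only the connectedness of $U\sm a$. For $n$ odd, a path with the right effect on signs exists because $x$ is positive, and general position applies because $n\ge3$.

Let $Y^{j}$ and $Y^{\le j}$ consist of the maps in $Y$ with exactly $j$, respectively at most $j$, singular points on the line $b\sm\{x\}$. Use the same notation for $Y_\alpha$. The pair $(Y^j,Y^j_\alpha)$ fibers over $G(b\sm\{x\})$. Its fibers are disjoint unions of pairs $(Y',Y'_\alpha)$, where $Y'$ is a component of some $L(U\sm b,g')$ and $m(Y')\ge m-1-j$. For $j\ge1$ we have $2(i-j)+1\le m-1-j$. So induction and Lemma \ref{lem:serre} give
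\begin{equation}\label{eq:van}
H_q(Y^j,Y^j_\alpha)=0\qquad\text{for }j\ge1,\ q\le i-j.
\end{equation}

Among the configurations in $U\sm\{x\}$ with at most $j$ points on the line, those with exactly $j$ form a closed submanifold of codimension $j(n-1)$. Its normal bundle is trivial, since points on a line are ordered. Choose a tubular neighborhood whose fibers move these $j$ points normally to $b$, away from $a$, and fix the other points. It restricts to a tubular neighborhood within the configurations that meet $a$ exactly at $p$, and $Y_\alpha$ fibers over these configurations. Pulling back by \eqref{eq:conf}, and using excision and the Thom isomorphism, we get exact sequences
\[H_i(Y^{\le j-1},Y^{\le j-1}_\alpha)\to H_i(Y^{\le j},Y^{\le j}_\alpha)\to H_{i-j(n-1)}(Y^j,Y^j_\alpha).\]
By \eqref{eq:van}, the map $H_i(Y^0,Y^0_\alpha)\to H_i(Y,Y_\alpha)$ is onto.

For $j=0$ the fibers have no homology below degree $i$, again by induction. So by Lemma \ref{lem:serre} it remains to show that $H_i(Y',Y'_\alpha)\to H_i(X,X_\alpha)$ is zero in this case. Here $m(Y')=m-1\ge2$, so $Y'_\alpha\ne\emptyset$. Replace $g$ by an element of $Y'_\alpha$. Then $Y'$ is the component of $g$ in $L(U\sm b,g)$. The ray $b$ still matches $a$, because paths in $Y$ are stationary near $x$ and near infinity.

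\emph{Step 3: the exchange.} Let $y$ be an $i$-chain in $Y'$ whose boundary $z$ lies in $Y'_\alpha$. The map $g$ has a third positive point. As in Step 2, it is the tip of a ray $c$, disjoint from $b$, that matches $a$ in direction $-v$.

The space $Y'_\alpha$ is a union of components of $L(U\sm(a\cup b),g)$. Each has $m-2\ge2(i-1)+1$ points that are positive with respect to the germ of $g$ along $c$. By induction, $z$ is homologous in $Y'_\alpha$ to a cycle in $L(U\sm(a\cup b\cup c),g)$. After adding to $y$ a chain in $Y'_\alpha$, we may assume that $z$ itself is such a cycle.

Apply Lemma \ref{lem:exch} to the pair of polyhedra formed by the simplices of $y$ and $z$, choosing $B$ disjoint from $c$. It shows that $y$ is homologous, modulo $L(U\sm a,g)$, to the track $\pm\gamma\times z$ of $z$. Since $\gamma$ is a loop, this track is an absolute cycle, and it lies in $L(U\sm c,g)$. Apply Lemma \ref{lem:exch} to this cycle, with $c$ in place of $b$ and $P_0=\emptyset$. It becomes a cycle in $L(U\sm a,g)$. So $[y]=0$ in $H_i(L(U,g),L(U\sm a,g))$, of which $H_i(X,X_\alpha)$ is a direct summand.
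\end{proof}

\begin{cor}\label{cor:stab}
Let $U$ be connected, let $A\subset U$ be a collar, and let $S(f)$ be finite and disjoint from $\partial A$. Let $Y$ be a component of $\Gamma(U\sm A,f)$ and $Y'$ the component of $\Gamma(U,f)$ containing it. Let $X\subset L(U\sm A,f)$ and $X'\subset L(U,f)$ be their preimages under $j^2$. Then $H_i(X',X)=0$ for $2i\le\mu(Y)$.
\end{cor}

\begin{proof}
Choose disjoint rays $a_1,\dots,a_r$ in $\inte A$ whose tips are the singular points of $f$ in $A$. Put
\[U_l=U\sm(a_{l+1}\cup\dots\cup a_r),\qquad X_l=X'\cap L(U_l,f).\]
The set $A\cap U_0$ is a collar in $U_0$ without singular points, so $X\to X_0$ is a weak equivalence by Lemma \ref{lem:collar}. By the invariance of the numbers $k_\tau$, each map in $X_l$, $l\ge1$, has at least $\mu(Y)+1$ points in $U_l$ that are positive with respect to the germ of $f$ along $a_l$. Proposition \ref{prop:stab} gives $H_i(X_l,X_{l-1})=0$ for $2i\le\mu(Y)$, and $X_r=X'$.
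\end{proof}

\subsection{Infinitely many Whitney umbrellas}

\begin{prop}\label{prop:open}
Let $U$ be connected and contain two disjoint collars $A$ and $A'$, and let $S(f)$ be finite. Let $Y$ be a component of $\Gamma(U,f)$ and $X$ its preimage in $L(U,f)$. Then $H_i(Y,X)=0$ for $2i\le\mu(Y)$.
\end{prop}

\begin{proof}
Shorten the collars so that they miss $S(f)$. By Lemma \ref{lem:collar} it suffices to prove the statement for $W=U\sm(A\cup A')$. We may therefore change $f$ in $\inte A'$. Using Proposition \ref{prop:exist}, create two cross-caps with opposite signs in a small ball in each annulus $S^{n-1}\times(j,j+1)\subset A'$, $j\ge0$.

Extend $A$ to an open cylinder $O=S^{n-1}\times\R$ whose closure misses $A'$, with $A=S^{n-1}\times[0,\infty)$. Put $U_t=U\sm(S^{n-1}\times[t,\infty))$. Let $U_t^j$ be obtained from $U_t$ by removing the part of $A'$ at levels $\ge j$. Thus $W=U_0^0$, and the spaces $L$ and $\Gamma$ for $U_t$ are the direct limits of those for $U_t^j$. We claim that
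\begin{equation}\label{eq:claim}
j^2\colon L(U_0,f)\to\Gamma(U_0,f)\ \text{ is a homology isomorphism.}
\end{equation}
The proposition follows from this by applying Lemma \ref{lem:collar} and Corollary \ref{cor:stab} to $W\subset U_0^j$ and letting $j\to\infty$.

Let $E$ be the space of locally generic maps $U\to N$ that equal $f$ outside the union of $A$ and some compact set, with the direct limit topology. Let $\rho\colon E\to B=L(O,N)$ be the restriction map. Define $\rho^\Gamma\colon E^\Gamma\to B^\Gamma$ in the same way, using formal maps. By Theorem \ref{thm:gromov} the jet maps $E\to E^\Gamma$ and $B\to B^\Gamma$ are weak equivalences. So $j^2$ induces weak equivalences of homotopy fibers.

Let $B_t$ be the open set of maps with no singular point on $S^{n-1}\times\{t\}$. Singular sets are countable, so these sets cover $B$. For $h\in B_t$ let $B(t,h)$ be the space of maps in $B$ that equal $h$ near $S^{n-1}\times[t,\infty)$. Let $E(t,h)$ be the corresponding space of maps in $E$. Both have the direct limit topology. The space $B(t,h)$ is weakly contractible: any family is contracted by precomposing with embeddings that compress $O$ into a neighborhood of $S^{n-1}\times[t,\infty)$.

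Let $T\subset\R$ be finite, with least element $t$ and greatest element $t'$, and let $h\in B_T$. Then the square
\[\begin{array}{ccc}E(t,h)&\longrightarrow&\rho^{-1}(B_T)\\ \downarrow&&\downarrow\\ B(t,h)&\longrightarrow&B_T\end{array}\]
is homotopy cartesian. To see this, pass in the right column to germs along $\overline{U_{t'}}$ and along $S^{n-1}\times[t,t']$, respectively. These restrictions are weak equivalences, again by compression, and they send $B(t,h)$ to a point. By Lemma \ref{lem:lift} the right column becomes a fibration, and its fiber over that point is $E(t,h)$.

Now let $T\subset T'$ and $h\in B_{T'}$, and let $s=\min T'$. The squares for $T'$ and $T$ are related by inclusions. So the map $\hofib_h\rho_{T'}\to\hofib_h\rho_T$ is identified with $E(s,h)\to E(t,h)$, and we may assume $s<t$. If $E(t,h)$ is non-empty then so is $E(s,h)$: deform an element continuously to agree with $h$ near $S^{n-1}\times[s,\infty)$, and approximate it by a locally generic map. For $g\in E(s,h)$ our inclusion is the direct limit of the inclusions
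\[L(U_s^j,g)\to L(U_t^j,g).\]
For large $j$, passing from $j$ to $j+1$ adds a pair of opposite cross-caps, and so raises $\mu$ of every formal component by at least $1$. By Corollary \ref{cor:stab} every relative homology class therefore dies in the limit. Thus $E(s,h)\to E(t,h)$ is a homology isomorphism.

By Theorem \ref{thm:ms}, the map from $L(U_0,f)=E(0,f|O)$ to the homotopy fiber of $\rho$ is a homology isomorphism. The argument used for the square also shows that $\Gamma(U_0,f)$ is the homotopy fiber of $\rho^\Gamma$. Here we take $t=t'=0$ and need no condition on singular points, since the homotopy extension property replaces Lemma \ref{lem:lift}. These identifications commute with $j^2$, which proves \eqref{eq:claim}.
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Put $Y=\Gamma_f$ and let $X$ be its preimage in $L(M,N)$. Every map in $X$ is homotopic to $f$, and it has $k$ singular points because $\sum_\tau k_\tau$ is constant on $Y$. So $X=L_f$ by Theorem \ref{thm:class}. By Remark \ref{rem:half}, $\mu(Y)=\mu$. We must show that $H_i(Y,X)=0$ for $2i\le\mu$.

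Let $A\subset M$ be a finite set with at least two points. Let $Y_A\subset Y$ and $X_A\subset X$ be the open sets of elements that are non-singular on $A$. Taking germs along $A$ makes $X_A\to Y_A$ a map of fibrations. The map of bases is a weak equivalence, since both bases are weakly equivalent to the space of non-singular jets at $A$.

If the fiber of $Y_A$ over an immersion germ is non-empty, then the germ extends to a continuous map $M\to N$, and hence to a locally generic map $g$. That fiber is a union of components of $\Gamma(M\sm A,g)$, each with the same value $\mu$. The fiber of $X_A$ is its preimage in $L(M\sm A,g)$. Proposition \ref{prop:open} and Lemma \ref{lem:serre} give
\begin{equation}\label{eq:punct}
H_i(Y_A,X_A)=0\qquad\text{for }2i\le\mu.
\end{equation}

Choose disjoint two-point sets $A_0,\dots,A_k$ in $M$. A map in $X$ is non-singular on at least one of them, so $X=\bigcup X_{A_l}$. Put $Y^\circ=\bigcup Y_{A_l}$. Since $Y_A\cap Y_{A'}=Y_{A\cup A'}$, the Mayer--Vietoris sequence and \eqref{eq:punct} give $H_i(Y^\circ,X)=0$ for $2i\le\mu$.

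Finally, evaluation at the points of $\bigcup A_l$ is a fibration from $Y$ to a manifold. The set $Y\sm Y^\circ$ is the preimage of a finite union of closed submanifolds of codimension $n(k+1)$. Hence $H_i(Y,Y^\circ)=0$ for $i<n(k+1)$, and the theorem follows.
\end{proof}

\subsection{An application}\label{sec:appl}

We return to the dimension left open in \cite{J2}.

\begin{cor}
For each even $k>0$ the space of locally generic maps $S^3\to\R^5$ with $k$ cross-caps is path-connected. If $k\ge16$, its rational Betti numbers satisfy $b_1=b_2=0$ and $b_3=3$.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:class}. For the second, Theorem \ref{thm:hom} lets us compute with $\Gamma_f$. As $S^3$ is parallelizable, $\Gamma_f$ is a component of $\Map(S^3,R)$, where $R$ is the fiber of $\mathcal R$.

The non-singular jets in $R$ form an open set homotopy equivalent to $V$. The singular jets form a closed submanifold of codimension $3$ with trivial normal bundle, homotopy equivalent to the frame bundle $F$ of $\nu$. So $R$ is simply connected and $H_j(R,V)\cong H_{j-3}(F)$.

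From now on we use rational coefficients. The manifold $V_{5,2}$ is a simply connected homology $7$-sphere. Up to homotopy, $V$ is an $S^2$-bundle over $V_{5,2}$, and $\Sigma$ is a $V_{5,2}$-bundle over $\R P^2$. So in degrees at most $6$, $V$ has the homology of $S^2$ and $\Sigma$ that of a point. Each of the two components of $F$ is a principal $GL^+(3)$-bundle over $\Sigma$, so it has the homology of $S^3$ in degrees at most $5$. The map $H_3(R,V)\to H_2(V)$ is onto.

It follows that the Betti numbers of $R$ in degrees $1,\dots,6$ are $0,0,1,0,0,2$. The relative Hurewicz theorem for $R\to K(\mathbb Q,3)$ shows that $\pi_4R$, $\pi_5R$ and $\pi_6R$ have ranks $0,0,2$. So each component of $\Omega^3R$ has $b_1=b_2=0$ and $b_3=2$. The Serre spectral sequence of the evaluation map $\Gamma_f\to R$ now gives the result.
\end{proof}

\begin{rem}
In this example $\pi_1(\Gamma_f)$ is a quotient of $\pi_4(R)$, so it is abelian. By Proposition \ref{prop:class}, $\pi_1(L_f)$ maps onto the permutation group of the $k/2$ cross-caps of one type. So for every even $k\ge6$ the jet map fails to be injective on $\pi_1$.
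\end{rem}

\end{document}
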